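\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ua}{Ultrapower Axiom}

\newcommand{\crt}{\operatorname{crt}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ke}{<_{\Bbbk}}
\newcommand{\ulim}[2]{#1\text{-}\lim\nolimits_{#2}}

\begin{document}
\title{A short proof of the equivalence of strong compactness and supercompactness under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved from the Ultrapower Axiom that a cardinal is strongly compact if and only if it is supercompact or a measurable limit of supercompact cardinals. We give a short, self-contained proof. The supercompactness embeddings come from Ketonen minimal weakly normal ultrafilters concentrating on points of simultaneous stationary reflection. The argument treats all strongly compact cardinals at once and does not use the Irreducibility Theorem.
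\end{abstract}

\section{Introduction}
{\it When is a strongly compact cardinal supercompact?} Menas \cite{Menas} showed that a measurable limit of strongly compact cardinals is strongly compact, and that the first such cardinal is not supercompact. By work of Magidor \cite{Magidor}, ZFC does not decide the question even for the least strongly compact cardinal. Goldberg \cite{Equivalence} gave a complete answer under his Ultrapower Axiom (UA):

\begin{thm}[UA; Goldberg]\label{Main}
A cardinal is strongly compact if and only if it is supercompact or a measurable limit of supercompact cardinals.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.

The earlier proofs that we know of, in \cite{Equivalence} and in Chapters 7 and 8 of \cite{Book}, have two stages. The first deals with the least strongly compact cardinal by analyzing the least uniform ultrafilter on each cardinal that carries one; see also \cite{Least}. The second transfers supercompactness from these ultrafilters to arbitrary irreducible ones. This is the Irreducibility Theorem, whose proof draws on canonical comparisons, the theory of isolated cardinals, Silver's factorization theorem, and a bound on the number of ultrafilters on a cardinal.

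Here is the difficulty with a direct approach. An ultrafilter \(U\) is called \(\delta\)-internal if every ultrapower embedding by an ultrafilter on fewer than \(\delta\) points restricts to an internal embedding of \(M_U\). Under UA, a minimal member \(U\) of a family \(\mathcal C\) of ultrafilters is \(\delta\)-internal provided that, whenever \(U\) is a limit of fewer than \(\delta\) ultrafilters, almost all of them lie in \(\mathcal C\). To find a supercompact cardinal above \(\nu\), one would like \(\mathcal C\) to consist of the \(\nu\)-complete uniform ultrafilters on \(\delta\). But \(\nu\)-completeness need not pass from a limit to its terms.

We show that {\it weak normality} does pass from such a limit to its terms (Proposition \ref{WeakNormal}). We therefore drop the completeness requirement, and minimize among the weakly normal ultrafilters concentrating on ordinals at which \(\nu\) given disjoint stationary sets all reflect. A minimal one is \(\delta\)-internal, so for suitable \(\delta\) its ultrapower is closed under \(\delta\)-sequences. The stationary sets then force its critical point to be at least \(\nu\).

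This choice of family and Proposition \ref{WeakNormal} are, to our knowledge, new. The remaining ideas have earlier sources. The order on ultrafilters is due to Ketonen \cite{Ketonen} and, in general form, to Goldberg \cite{Order}. Its wellfoundedness, the bound in Lemma \ref{Bound}, the internal relation, and the use of minimality to obtain internality come from Goldberg's work \cite{Book}. Section \ref{ClosureSection} adapts his arguments about internal and commuting ultrafilters from Chapters 5 and 7 of \cite{Book}, and we claim no novelty for its statements. Reading off the range of an embedding from stationary reflection is Solovay's idea \cite{Solovay}. We prove everything we use apart from textbook facts of ZFC; in particular, no consequence of UA is quoted.

Goldberg's longer argument has further consequences that we do not recover, namely the Irreducibility Theorem itself and a local form of Theorem \ref{Main} at every successor cardinal. We obtain the local form at successors of cardinals of countable cofinality (Theorem \ref{Local}), which yields Theorem \ref{Main} in full.

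\section{Preliminaries}
We work in ZFC, and mark the results that assume UA. {\it All ultrafilters are countably complete}, and they may be principal. ``Definable'' allows parameters. The standard facts recalled in the next two subsections can be found in \cite{Jech,Kanamori}.

\subsection{Ultrapowers}
We write \(j_U:V\to M_U\) for the ultrapower by \(U\) and call \(a_U=[\mathrm{id}]_U\) its {\it seed}. Every element of \(M_U\) has the form \(j_U(f)(a_U)\), so an elementary embedding of \(M_U\) is determined by its values on \(j_U[V]\cup\{a_U\}\). The model \(M_U\) is closed under \(\alpha\)-sequences if and only if \(j_U[\alpha]\in M_U\). In particular it is closed under \(\omega\)-sequences, and under \(\crt(j_U)\)-sequences if \(U\) is nonprincipal.

Suppose \(h:M\to N\) is an elementary embedding of inner models and \(b\in h(X)\). The \(M\)-ultrafilter {\it derived from \(h\) using \(b\)} is
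\[Z=\{Y\in P(X)\cap M: b\in h(Y)\}.\]
The {\it factor embedding} \([f]_Z\mapsto h(f)(b)\) maps the ultrapower of \(M\) by \(Z\) elementarily into \(N\). If it is onto, then \(h\) is the ultrapower of \(M\) by \(Z\), with seed \(b\). If \(h\) is definable over \(M\), then \(Z\in M\). An {\it internal ultrapower embedding} of \(M\) is the ultrapower of \(M\) by an ultrafilter of \(M\).

For any ultrafilters \(D\) and \(U\), the ultrapower of \(M_D\) by \(j_D(U)\) is the embedding \(j_D(j_U):M_D\to j_D(M_U)\). Its seed is \(j_D(a_U)\), and
\[j_D(j_U)\circ j_D=j_D\circ j_U.\]

\begin{defn}
An ultrafilter \(U\) on a regular uncountable cardinal \(\delta\) is {\it uniform} if it contains no bounded set. It is {\it weakly normal} if, in addition, every function that is regressive on a set in \(U\) is bounded below \(\delta\) on a set in \(U\).
\end{defn}

Thus \(U\) is weakly normal if and only if \(a_U=\sup j_U[\delta]\). If \(j:V\to M\) is elementary and \(\sup j[\delta]<j(\delta)\), the ultrafilter on \(\delta\) derived from \(j\) using \(\sup j[\delta]\) is weakly normal.

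\begin{lma}\label{Club}
Suppose \(j:V\to M\) is elementary, \(\delta\) is regular and uncountable, and \(C\) is closed unbounded in \(\sup j[\delta]\). Then \(j^{-1}[C]\) is unbounded in \(\delta\) and closed under suprema of \(\omega\)-sequences.
\end{lma}
\begin{proof}
Closure holds because \(j\) is continuous at ordinals of cofinality \(\omega\). Given \(\xi_0<\delta\), choose \(\xi_0<\xi_1<\cdots\) so that \(C\) meets each interval \([j(\xi_n),j(\xi_{n+1}))\). Then \(j(\sup_n\xi_n)\in C\).
\end{proof}

\subsection{Large cardinals}\label{Large}
Let \(\kappa\leq\delta\) be cardinals. Then \(\kappa\) is {\it \(\delta\)-supercompact} if it is the critical point of an elementary \(j:V\to M\) with \(M\) closed under \(\delta\)-sequences. (As in \cite{Equivalence}, we omit the requirement \(j(\kappa)>\delta\), which does not affect the notion; see \cite[\S23]{Kanamori}.) It is {\it \(\delta\)-strongly compact} if it is the critical point of an elementary \(j:V\to M\) such that \(j[\delta]\) is covered by a set in \(M\) of \(M\)-cardinality less than \(j(\kappa)\). Equivalently, \(P_\kappa(\delta)\) carries a \(\kappa\)-complete fine ultrafilter. A cardinal is {\it supercompact} or {\it strongly compact} if it has the corresponding property for all \(\delta\). Supercompact cardinals are strongly compact, and strongly compact cardinals are measurable.

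If \(j\) witnesses that \(\kappa\) is \(\delta\)-strongly compact and \(\alpha\in[\kappa,\delta]\) is regular, then
\[\cf^M(\sup j[\alpha])<j(\kappa)\leq j(\alpha).\]
Since \(j(\alpha)\) is regular in \(M\), we have \(\sup j[\alpha]<j(\alpha)\). Hence \(\alpha\) carries a uniform ultrafilter.

We use the inconsistency theorem of \cite{Kunen} in its original form.

\begin{thm}[Kunen]\label{Kunen}
If \(j:V\to M\) is elementary with critical point \(\mu\) and \(\lambda=\sup_{n<\omega}j^n(\mu)\), then \(j[\lambda]\notin M\).\qed
\end{thm}

\subsection{Limits and the Ketonen order}
Suppose \(D\) is an ultrafilter on \(X\), and \(U_x\) is an ultrafilter on the ordinal \(\delta\) for each \(x\in X\). Their {\it limit} is the ultrafilter
\[\ulim{D}{x}U_x=\{A\subseteq\delta: A\in U_x\text{ for \(D\)-almost all }x\}.\]
If \(Z=[x\mapsto U_x]_D\), then by \L o\'s's theorem,
\begin{equation}\label{Limit}
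\ulim{D}{x}U_x=\{A\subseteq\delta:j_D(A)\in Z\}.
\end{equation}

\begin{defn}
For ultrafilters \(U\) and \(W\) on \(\delta\), we write \(U\ke W\) if \(U=\ulim{W}{\xi}U_\xi\) for some ultrafilters \(U_\xi\) on \(\delta\) such that \(\xi\in U_\xi\) for \(W\)-almost all \(\xi\). This is the {\it Ketonen order}.
\end{defn}

Here \(\xi\in U_\xi\) says that \(U_\xi\) concentrates on the ordinals below \(\xi\).

\begin{lma}\label{Wellfounded}
The relation \(\ke\) is wellfounded. In particular, it is irreflexive.
\end{lma}
\begin{proof}
Otherwise, let \(\beta\leq\delta\) be least such that there are ultrafilters \(\langle U_n:n<\omega\rangle\) on \(\delta\) with \(\beta\in U_0\) and \(U_{n+1}\ke U_n\) for all \(n\). Let \(\langle U_{n,\xi}:\xi<\delta\rangle\) witness \(U_{n+1}\ke U_n\), and let \(j:V\to M\) be the ultrapower by \(U_0\). Put \(Z_1=[\xi\mapsto U_{0,\xi}]_{U_0}\). For \(n\geq1\), let \(Z_{n+1}\) be the \(Z_n\)-limit of \(j(\langle U_{n,\xi}:\xi<\delta\rangle)\), computed in \(M\).

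We have \(j[U_n]\subseteq Z_n\) for all \(n\geq 1\). For \(n=1\) this follows from \eqref{Limit}. If it holds for \(n\) and \(A\in U_{n+1}\), then \(j(\{\xi:A\in U_{n,\xi}\})\in Z_n\), and so \(j(A)\in Z_{n+1}\).

In particular \(j(\{\xi:\xi\in U_{n,\xi}\})\in Z_n\), so \(Z_{n+1}\ke Z_n\) in \(M\). The sequence \(\langle Z_n:1\leq n<\omega\rangle\) belongs to \(M\), and \(Z_1\) contains the ordinal \(a_{U_0}<j(\beta)\). This contradicts the minimality of \(j(\beta)\) in \(M\).
\end{proof}

\begin{lma}\label{Criterion}
Suppose \(W\) is an ultrafilter on \(\delta\), the elementary embedding \(h:M_W\to N\) is definable over \(M_W\), and \(b<h(a_W)\). Let \(U\) be the ultrafilter on \(\delta\) derived from \(h\circ j_W\) using \(b\). Then \(U\ke W\).
\end{lma}
\begin{proof}
The \(M_W\)-ultrafilter \(Z\) on \(j_W(\delta)\) derived from \(h\) using \(b\) belongs to \(M_W\), say \(Z=[\xi\mapsto U_\xi]_W\). Since \(a_W\in Z\), we have \(\xi\in U_\xi\) for \(W\)-almost all \(\xi\). By \eqref{Limit}, \(U=\ulim{W}{\xi}U_\xi\).
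\end{proof}

\subsection{Comparisons}
A {\it comparison} of \((j_D,j_U)\) is a pair \((k,i)\) of internal ultrapower embeddings \(k:M_D\to N\) and \(i:M_U\to N\) with \(k\circ j_D=i\circ j_U\).

\begin{ua}
For all ultrafilters \(D\) and \(U\), there is a comparison of \((j_D,j_U)\).
\end{ua}

This is a first-order statement, so if it holds in \(V\), it holds in each \(M_D\).

\begin{lma}[UA]\label{Bound}
Suppose \(U\) is an ultrafilter on \(\delta\) and \((k,i)\) is a comparison of \((j_D,j_U)\). Let \(Z\) be the ultrafilter of \(M_D\) on \(j_D(\delta)\) derived from \(k\) using \(i(a_U)\). Then in \(M_D\), either \(Z\ke j_D(U)\) or \(Z=j_D(U)\).
\end{lma}
\begin{proof}
Let \(N\) be the target of \(k\) and \(i\). By UA in \(M_D\), there are internal ultrapower embeddings \(p:N\to Q\) and \(q:j_D(M_U)\to Q\) with \(p\circ k=q\circ j_D(j_U)\). The ultrafilters \(Z\) and \(j_D(U)\) are derived from this common embedding using, respectively,
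\[b=p(i(a_U))\qquad\text{and}\qquad c=q(j_D(a_U)).\]
If \(b=c\), they are equal. If \(b<c\), then \(Z\ke j_D(U)\) by Lemma \ref{Criterion} applied in \(M_D\) to \(q\).

Suppose \(c<b\). Since
\[p\circ i\circ j_U=p\circ k\circ j_D=q\circ j_D\circ j_U,\]
the ultrafilter derived from \(p\circ i\circ j_U\) using \(c\) is \(U\). As \(p\circ i\) is definable over \(M_U\), Lemma \ref{Criterion} gives \(U\ke U\), which is impossible.
\end{proof}

\section{Minimal ultrafilters}
\subsection{The internal relation}\label{InternalSection}
Let \(D\) be an ultrafilter on \(X\) and let \(U\) be any ultrafilter. Consider the elementary embedding \(j_D\restriction M_U:M_U\to j_D(M_U)\) and the point
\[s=j_D(j_U)(a_D)=[x\mapsto j_U(x)]_D.\]
The \(M_U\)-ultrafilter derived from this embedding using \(s\) is
\[D^U=\{Y\in P(j_U(X))\cap M_U: j_U^{-1}[Y]\in D\}.\]

\begin{lma}\label{Restriction}
The embedding \(j_D\restriction M_U\) is the ultrapower of \(M_U\) by \(D^U\), with seed \(s\).
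\end{lma}
\begin{proof}
An arbitrary element of \(j_D(M_U)\) has the form \(z=[x\mapsto j_U(f_x)(a_U)]_D\). Define \(g\in M_U\) on \(j_U(X)\) by \(g(y)=j_U(\langle f_x:x\in X\rangle)_y(a_U)\). Then \(g(j_U(x))=j_U(f_x)(a_U)\), so \(z=j_D(g)(s)\). Thus the factor embedding is onto.
\end{proof}

\begin{defn}
We write \(D\sqsubset U\) if \(D^U\in M_U\). For a cardinal \(\gamma\), we say \(U\) is {\it \(\gamma\)-internal} if \(D\sqsubset U\) for every ultrafilter \(D\) on a set of size less than \(\gamma\).
\end{defn}

If \(D\sqsubset U\), then \(j_D\restriction M_U\) is an internal ultrapower embedding of \(M_U\). In particular it is definable over \(M_U\), and \(j_D(M_U)\subseteq M_U\).

\begin{prp}[UA]\label{Minimal}
Let \(U\) be a \(\ke\)-minimal member of a set \(\mathcal C\) of ultrafilters on \(\delta\), and let \(D\) be an ultrafilter. Assume that whenever \(U=\ulim{D}{x}U_x\), we have \(U_x\in\mathcal C\) for \(D\)-almost all \(x\). Then \(D\sqsubset U\).
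\end{prp}
\begin{proof}
Take a comparison \((k,i)\) of \((j_D,j_U)\) with target \(N\), and let \(Z=[x\mapsto U_x]_D\) be as in Lemma \ref{Bound}. For \(A\subseteq\delta\), we have \(j_D(A)\in Z\) if and only if \(i(a_U)\in i(j_U(A))\), that is, if and only if \(A\in U\). By \eqref{Limit}, \(U=\ulim{D}{x}U_x\), and therefore \(Z\in j_D(\mathcal C)\). Since \(j_D(U)\) is minimal in \(j_D(\mathcal C)\), Lemma \ref{Bound} gives \(Z=j_D(U)\).

We thus have a factor embedding \(e:j_D(M_U)\to N\) with \(e\circ j_D(j_U)=k\) and \(e(j_D(a_U))=i(a_U)\). The embeddings \(e\circ(j_D\restriction M_U)\) and \(i\) agree on \(j_U[V]\cup\{a_U\}\), so they are equal. Hence \(D^U\) is derived from \(i\) using \(e(s)\). Since \(i\) is definable over \(M_U\), we conclude that \(D^U\in M_U\).
\end{proof}

\subsection{Weak normality}
The next proposition, which does not use UA, lets us apply Proposition \ref{Minimal} to weakly normal ultrafilters. The idea is to combine many regressive functions into one. The sets \(C_\xi\) below are used as in Ketonen's covering argument \cite{Ketonen}. Goldberg's lemma on extensions of normal filters, quoted in \cite[Section 6.2]{Equivalence}, is in a similar spirit.

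\begin{prp}\label{WeakNormal}
Suppose \(U\) is a weakly normal ultrafilter on a regular uncountable cardinal \(\delta\), and \(U=\ulim{D}{x}U_x\), where \(D\) is an ultrafilter on a set \(X\) of size less than \(\delta\). Then \(U_x\) is weakly normal for \(D\)-almost all \(x\).
\end{prp}
\begin{proof}
For each limit ordinal \(\xi<\delta\), fix a closed unbounded \(C_\xi\subseteq\xi\) of order type \(\cf(\xi)\). For other \(\xi\), let \(C_\xi=\emptyset\). Given an ultrafilter \(W\) on \(\delta\), put
\[B(W)=\{\eta<\delta:\eta\in C_\xi\text{ for \(W\)-almost all }\xi\}.\]
If \(B(W)\) is unbounded in \(\delta\), then \(W\) is uniform.

Since \(a_U=\sup j_U[\delta]\), the ultrafilter \(U\) concentrates on limit ordinals, and \(C=[\xi\mapsto C_\xi]_U\) is closed unbounded in \(\sup j_U[\delta]\). By Lemma \ref{Club}, \(B(U)=j_U^{-1}[C]\) is unbounded. As \(|X|<\delta\), some \(\eta\in B(U)\) lies above all those sets \(B(U_x)\) that are bounded. But \(\eta\in B(U_x)\) for \(D\)-almost all \(x\). So \(B(U_x)\) is unbounded for \(D\)-almost all \(x\).

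Assume the proposition fails. Then there is \(X_0\in D\) such that for \(x\in X_0\), the set \(B(U_x)\) is unbounded but \(U_x\) is not weakly normal. For each \(x\in X_0\), choose \(f_x:\delta\to\delta\) that is regressive on \(\delta\setminus\{0\}\) and unbounded on every set in \(U_x\). Choose also {\it distinct} ordinals \(b_x\in B(U_x)\), and let \(\beta<\delta\) exceed all of them. Define
\[f(\xi)=\sup\{f_x(\xi):x\in X_0\text{ and }b_x\in C_\xi\}.\]
If \(\xi>\beta\) is a limit ordinal, this supremum has at most \(|C_\xi\cap\beta|<\cf(\xi)\) terms, so \(f(\xi)<\xi\). Hence \(f\) is bounded on some \(E\in U\). Pick \(x\in X_0\) with \(E\in U_x\). The set \(\{\xi\in E:b_x\in C_\xi\}\) belongs to \(U_x\), and on it \(f_x\leq f\). So \(f_x\) is bounded on a set in \(U_x\), a contradiction.
\end{proof}

\section{Closure properties of \(M_U\)}\label{ClosureSection}
In this section we turn internality into closure under sequences.

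\begin{thm}[UA]\label{Closure}
Suppose \(\kappa<\delta\) are cardinals, \(\kappa\) is \(\delta\)-strongly compact, and \(U\) is a nonprincipal \(\delta\)-internal ultrafilter. Then \(M_U\) is closed under \(\alpha\)-sequences for all \(\alpha<\delta\).
\end{thm}

The proof is an induction that needs a uniform ultrafilter on each regular cardinal between \(\crt(j_U)\) and \(\delta\). Strong compactness provides these from \(\kappa\) on. We first find them below \(\kappa\).

\subsection{Uniform ultrafilters above the critical point}
\begin{lma}\label{Fixed}
Suppose \(\eta\) is strongly inaccessible, \(U\) is a nonprincipal \(\eta\)-internal ultrafilter, and \(j_U(\eta)=\eta\). Then \(\crt(j_U)>\eta\).
\end{lma}
\begin{proof}
Otherwise \(\mu=\crt(j_U)<\eta\). Let \(\lambda=\sup_n j_U^n(\mu)\), so that \(\lambda<\eta\) and \(j_U[\lambda]\subseteq\lambda\). For \(\beta<\lambda\), choose a function \(f_\beta\) into \(\lambda\) with \([f_\beta]_U=\beta\). Let \(F(y)=\langle f_\beta(y):\beta<\lambda\rangle\), and let \(D\) be the ultrafilter on \({}^\lambda\lambda\) derived from \(j_U\) using \([F]_U\).

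The factor embedding \(e:M_D\to M_U\) sends \([g]_D\) to \([g\circ F]_U\). Taking \(g\) to be a coordinate function, we see that the range of \(e\) includes \(\lambda\). So \(e\) is the identity on \(\lambda\). For \(\beta<\lambda\) we get \(e(j_D(\beta))=j_U(\beta)=e(j_U(\beta))\), and hence \(j_D(\beta)=j_U(\beta)\). Since \(2^\lambda<\eta\), we have \(D\sqsubset U\). Therefore \(j_U[\lambda]=j_D[\lambda]\in M_U\), contrary to Theorem \ref{Kunen}.
\end{proof}

\begin{lma}[UA]\label{NoGaps}
Suppose \(\kappa\) is measurable and \(U\) is a nonprincipal \(\kappa^+\)-internal ultrafilter. Then every regular cardinal \(\alpha\) with \(\crt(j_U)<\alpha<\kappa\) carries a uniform ultrafilter.
\end{lma}
\begin{proof}
Suppose \(\alpha\) does not. Then \(j_U(\alpha)=\sup j_U[\alpha]\). We will find an ultrafilter \(K\) such that each of \(j_K\) and \(j_U\) fixes the critical point of the other, and then apply Lemma \ref{Fixed} to both.

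Let \(\mathcal C\) be the set of ultrafilters on \(\kappa\) containing no set of size less than \(\alpha\). It is nonempty because \(\kappa\) is measurable. Let \(K\) be \(\ke\)-minimal in \(\mathcal C\). Suppose \(K\) is a limit of fewer than \(\alpha\) ultrafilters. If almost all of them contained a set of size less than \(\alpha\), then the union of one such set from each would belong to \(K\) and have size less than \(\alpha\). So almost all of them lie in \(\mathcal C\). By Proposition \ref{Minimal}, \(K\) is \(\alpha\)-internal.

We claim that \(K^U=j_U(K)\). Since \(K\sqsubset U\), the pair \((j_K\restriction M_U,\,j_K(j_U))\) is a comparison of \((j_U,j_K)\), and \(K^U\) is derived from its first component using \(j_K(j_U)(a_K)\). By Lemma \ref{Bound}, either \(K^U=j_U(K)\) or \(K^U\ke j_U(K)\) in \(M_U\). By the minimality of \(j_U(K)\), it is enough to check that \(K^U\in j_U(\mathcal C)\). Let \(Y\in K^U\). Then \(j_U^{-1}[Y]\) belongs to \(K\), so it has a subset \(E\) of order type \(\alpha\). As \(j_U\) is continuous at \(\alpha\), the set \(j_U[E]\subseteq Y\) is cofinal in \(j_U(E)\). The order type of \(j_U(E)\) is \(j_U(\alpha)\), which is regular in \(M_U\). So \(Y\cap j_U(E)\) has size \(j_U(\alpha)\) in \(M_U\). This proves the claim.

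The ultrapowers of \(M_U\) by \(K^U\) and by \(j_U(K)\) are therefore the same, as are their seeds. By Lemma \ref{Restriction},
\begin{equation}\label{Commute1}
j_K\restriction M_U=j_U(j_K)\qquad\text{and}\qquad j_K(j_U)(a_K)=j_U(a_K).
\end{equation}
It follows that
\[j_K(j_U)\circ j_K=j_K\circ j_U=j_U(j_K)\circ j_U=j_U\circ j_K.\]
Thus \(j_K(j_U)\) and \(j_U\) agree on \(j_K[V]\cup\{a_K\}\), and so
\begin{equation}\label{Commute2}
j_U\restriction M_K=j_K(j_U).
\end{equation}

Let \(\mu=\crt(j_U)<\alpha\) and \(\eta=\crt(j_K)\leq\kappa\). Both are measurable. Taking critical points in \eqref{Commute1} and \eqref{Commute2} gives \(j_U(\eta)=\eta\) and \(j_K(\mu)=\mu\). Since \(U\) is \(\eta\)-internal and \(K\) is \(\mu\)-internal, Lemma \ref{Fixed} gives both \(\mu>\eta\) and \(\eta>\mu\), a contradiction.
\end{proof}

\subsection{Closure under sequences}
\begin{proof}[Proof of Theorem \ref{Closure}]
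Suppose not, and let \(\alpha<\delta\) be least such that some \(t:\alpha\to M_U\) is not in \(M_U\). Then \(\alpha>\crt(j_U)\). Also \(\alpha\) is a regular cardinal, since \(t\) is the union of \(\cf(\alpha)\) many proper initial segments, each of which is in \(M_U\). There is a uniform ultrafilter \(D\) on \(\alpha\), by Lemma \ref{NoGaps} if \(\alpha<\kappa\) and by strong compactness if \(\alpha\geq\kappa\). Since \(D\sqsubset U\),
\[u=[\xi\mapsto t\restriction\xi]_D\in j_D(M_U)\subseteq M_U.\]
Since \(D\) is uniform, \(u(j_D(\beta))=j_D(t(\beta))\) for every \(\beta<\alpha\). Thus \(t\) can be recovered from \(u\) and \(j_D\restriction M_U\). The latter is definable over \(M_U\), so \(t\in M_U\), a contradiction.
\end{proof}

\section{Supercompactness}
\subsection{Locating the critical point}
We derive Theorem \ref{Main} from the following local statement.

\begin{thm}[UA]\label{Local}
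Suppose \(\kappa<\lambda\) are cardinals, \(\cf(\lambda)=\omega\), and \(\kappa\) is \(\lambda^+\)-strongly compact. Then for every \(\nu<\kappa\), there is a \(\lambda^+\)-supercompact cardinal \(\mu\) with \(\nu\leq\mu\leq\kappa\).
\end{thm}
\begin{proof}
Let \(\delta=\lambda^+\). By Ulam's theorem, every stationary subset of \(\delta\) splits into \(\delta\) stationary sets. So we can fix a sequence \(\vec S=\langle S_\beta:\beta<\nu\rangle\) of pairwise disjoint stationary subsets of \(\{\xi<\delta:\cf(\xi)=\omega\}\). Let
\[A=\{\xi<\delta:\omega<\cf(\xi)<\kappa\text{ and }S_\beta\cap\xi\text{ is stationary in \(\xi\) for all }\beta<\nu\},\]
and let \(\mathcal C\) be the set of weakly normal ultrafilters on \(\delta\) that contain \(A\).

\medskip\noindent{\it The set \(\mathcal C\) is nonempty.}
Let \(h:V\to N\) witness that \(\kappa\) is \(\delta\)-strongly compact, and let \(\rho=\sup h[\delta]\). By Section \ref{Large}, \(\rho<h(\delta)\) and \(\cf^N(\rho)<h(\kappa)\). Also \(\cf^N(\rho)\geq\cf(\rho)=\delta>\omega\). Since \(\nu<\crt(h)\), we have \(h(\vec S)=\langle h(S_\beta):\beta<\nu\rangle\). If \(C\) is closed unbounded in \(\rho\), then \(h^{-1}[C]\) meets each \(S_\beta\) by Lemma \ref{Club}, so \(C\) meets each \(h(S_\beta)\). Hence \(\rho\in h(A)\), and the ultrafilter derived from \(h\) using \(\rho\) belongs to \(\mathcal C\).

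\medskip
Let \(U\) be \(\ke\)-minimal in \(\mathcal C\). Write \(j:V\to M\) for its ultrapower, and put \(\mu=\crt(j)\) and \(\delta_*=\sup j[\delta]\). Then \(\delta_*=a_U\in j(A)\).

\medskip\noindent{\it The model \(M\) is closed under \(\delta\)-sequences.}
If \(U\) is a limit of fewer than \(\delta\) ultrafilters, then almost all of them contain \(A\), and almost all are weakly normal by Proposition \ref{WeakNormal}. So \(U\) is \(\delta\)-internal by Proposition \ref{Minimal}. By Theorem \ref{Closure}, \(j\restriction\lambda\in M\). The set \({}^\omega\lambda\) also belongs to \(M\), and \(j(t)=(j\restriction\lambda)\circ t\) for each \(t\in{}^\omega\lambda\). Thus \(j[{}^\omega\lambda]\in M\). By K\"onig's theorem there is a surjection \(\pi:{}^\omega\lambda\to\delta\). Then \(j[\delta]=j(\pi)[j[{}^\omega\lambda]]\in M\), as required.

\medskip\noindent{\it The critical point satisfies \(\nu\leq\mu\leq\kappa\).}
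Since \(\delta_*\in j(A)\), we have
\[\kappa<\delta\leq\cf^M(\delta_*)<j(\kappa),\]
so \(\mu\leq\kappa\). Suppose \(\mu<\nu\), and write \(j(\vec S)=\langle T_\beta:\beta<j(\nu)\rangle\). Again because \(\delta_*\in j(A)\), the set \(T_\mu\cap\delta_*\) is stationary in \(\delta_*\) in \(M\). The closure of \(j[\delta]\) in \(\delta_*\) belongs to \(M\), so it contains some \(\zeta\in T_\mu\). Now \(\zeta\) has cofinality \(\omega\), and \(j[\delta]\) is closed under suprema of \(\omega\)-sequences. Hence \(\zeta=j(\xi)\) for some \(\xi<\delta\). As \(j(\xi)\) belongs to a term of \(j(\vec S)\), there is \(\beta<\nu\) with \(\xi\in S_\beta\). Then \(\zeta\in T_\mu\cap T_{j(\beta)}\), so \(\mu=j(\beta)\) by disjointness. This is impossible, since the critical point of \(j\) is not in its range.
\end{proof}

\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{Main}]
Suppose \(\kappa\) is strongly compact, and hence measurable. Choose a cardinal \(\lambda>\kappa\) of cofinality \(\omega\) so large that every \(\lambda^+\)-supercompact cardinal \(\mu\leq\kappa\) is supercompact. By Theorem \ref{Local}, the interval \([\nu,\kappa]\) contains a supercompact cardinal for every \(\nu<\kappa\). So \(\kappa\) is supercompact or a limit of supercompact cardinals.

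The converse is Menas's theorem \cite{Menas}, whose proof we recall. We need only consider a measurable limit \(\kappa\) of supercompact cardinals. Fix \(\delta\geq\kappa\) and a nonprincipal \(\kappa\)-complete ultrafilter \(D\) on \(\kappa\). For each \(\xi<\kappa\), choose a supercompact \(\kappa_\xi\in(\xi,\kappa)\) and a \(\kappa_\xi\)-complete fine ultrafilter \(W_\xi\) on \(P_{\kappa_\xi}(\delta)\). Then
\[\{Y\subseteq P_\kappa(\delta):Y\cap P_{\kappa_\xi}(\delta)\in W_\xi\text{ for \(D\)-almost all }\xi\}\]
is a fine ultrafilter on \(P_\kappa(\delta)\). It is \(\kappa\)-complete because \(D\) is, and because each \(\gamma<\kappa\) lies below \(\kappa_\xi\) for \(D\)-almost all \(\xi\). Thus \(\kappa\) is strongly compact.
\end{proof}

\end{document}
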